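\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Fib}{Fib}

\title[Intervals in the weak order on monotone triangles]{Label sets and the homotopy type of intervals in the weak order on monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker and Reiner conjectured that each open interval in the weak order on monotone triangles, or equivalently on alternating sign matrices, is contractible or homotopy equivalent to a sphere. We disprove this by showing that the suspension of every finite simplicial complex is homotopy equivalent to such an interval. The proof adapts the method of $SB$-labelings to intervals which need not be lattices. It follows that the M\"obius function takes every integer value, and the same construction shows that comparing two monotone triangles is NP-complete.
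\end{abstract}

\maketitle

\section{Introduction}

Zachary Hamaker and Victor Reiner extended the weak order from permutations to monotone triangles in \cite{HR}, where they made the following conjecture.

\begin{conj}\label{conj:HR}
Each open interval in the weak order on monotone triangles is contractible or is homotopy equivalent to a sphere. In particular, the M\"obius function takes only the values $0,1,-1$.
\end{conj}

Their statement also predicts which intervals are spheres, a refinement we will not need. For permutations the conclusion is a theorem of Bj\"orner \cite{Bj84}.

This paper shows that Conjecture~\ref{conj:HR} is false. Theorem~\ref{thm:main} constructs, for each finite simplicial complex $K$, an open interval homotopy equivalent to the suspension of $K$. Thus every integer is a value of the M\"obius function, and the homology of an interval may have arbitrary torsion. No weaker conjecture allowing wedges of spheres, or allowing some larger finite set of M\"obius values, can hold either. We also prove that it is NP-complete to decide whether one monotone triangle lies below another in weak order. We know of no earlier counterexample to Conjecture~\ref{conj:HR}.

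Our method comes from the $SB$-labelings of Hersh and M\'esz\'aros \cite{HM}. Their idea is to label cover relations so that the \emph{set} of labels on a saturated chain depends only on its endpoints. Label sets then tell apart the joins of different sets of atoms, and the Crosscut Theorem reduces each interval of the lattice to a simplex or its boundary. This reproves Bj\"orner's theorem; see \cite{McC} and \cite{La} for later developments. The weak order on monotone triangles has a labeling with the same property, but its intervals need not be lattices. We show that the argument still reduces an interval to a simplicial complex on its coatoms, as long as the corresponding complexes for the smaller intervals with the same top element are contractible. The complex need no longer be a simplex. Most of our work goes into prescribing it for one interval while making it a cone for all of the smaller ones.

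The use of the Quillen Fiber Lemma with a substitute for joins follows Hersh's treatment of pseudo-joins in simple polytopes \cite{He}. For a related conjecture about posets which need not be lattices, namely the higher Bruhat orders, see the recent work of Poliakova \cite{Po}. The geometry behind the weak order on alternating sign matrices is studied by Escobar, Klein and Weigandt in \cite{EKW}.

Section~\ref{sec:background} gives background. Section~\ref{sec:labels} introduces the labeling and proves the version of the crosscut argument that we need. Section~\ref{sec:equivalence} shows that monotone triangles have the same intervals as arbitrary lists of sets being sorted simultaneously. The advantage of lists is that their members may be chosen independently, and Section~\ref{sec:construction} uses this freedom to prove the main theorem. Section~\ref{sec:applications} gives applications.

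\section{Background}\label{sec:background}

Write $[n]=\{1,\dots,n\}$. For $X<T$ in a finite poset, $\Delta(X,T)$ denotes the {\bf order complex} of the open interval $(X,T)$. Its reduced Euler characteristic $\tilde\chi$ equals the M\"obius function $\mu(X,T)$. All of our simplicial complexes contain the empty face. We use two standard facts, for which \cite{Bj95} is a general reference.
\begin{enumerate}
\item A union of two contractible complexes which intersect in $K$ is homotopy equivalent to the suspension of $K$.
\item If every facet containing a vertex $v$ also contains a fixed vertex $v'\ne v$, then the link of $v$ is a cone, so deleting $v$ preserves the homotopy type.
\end{enumerate}

\begin{thm}[Quillen Fiber Lemma, Theorem 10.5 in \cite{Bj95}]\label{thm:quillen}
Let $f:P\to Q$ be an order-preserving or order-reversing map of finite posets. If $f^{-1}(Q_{\ge y})$ is contractible for each $y\in Q$, then $P$ and $Q$ have homotopy equivalent order complexes.
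\end{thm}

Permutations $w\in S_n$ are written in one-line notation, and $w[b]=\{w(1),\dots,w(b)\}$. An {\bf inversion} of $w$ is a pair of values $c<d$ with $d$ to the left of $c$. The {\bf right weak order} $\le_R$ is containment of inversion sets; its cover relations are $w<_R ws_m$ for $w(m)<w(m+1)$. Let $D(w)$ be the set of {\bf left descents} of $w$, namely those $m$ for which $m+1$ is to the left of $m$. For $J\subseteq[n-1]$, let $w_0(J)$ be the longest element of the subgroup generated by $\{s_m: m\in J\}$. Then $w_0(J)\le_R w$ if and only if $J\subseteq D(w)$. See \cite{BB} for these facts.

The {\bf $0$-Hecke monoid} is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ satisfying the braid relations. Its elements are the $\pi_w$ for $w\in S_n$, and $\pi_w\pi_m$ equals $\pi_{ws_m}$ if $w(m)<w(m+1)$ and equals $\pi_w$ otherwise. We abbreviate $\pi_{w_0(J)}$ to $\pi_J$. Note that $\pi_{J'}\pi_J=\pi_J$ for $J'\subseteq J$.

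A {\bf monotone triangle} of size $N$ is a sequence $T=(T_0,\dots,T_N)$ of subsets of $[N]$ with $|T_i|=i$ in which consecutive sets interlace. That is, if $T_i=\{t_1<\dots<t_i\}$ and $T_{i+1}=\{u_1<\dots<u_{i+1}\}$, then $u_1\le t_1\le u_2\le\dots\le t_i\le u_{i+1}$. Equivalently, the {\bf corner sums} $c(i,j)=|T_i\cap[j]|$, for $0\le i,j\le N$, increase by $0$ or $1$ when either index increases by $1$ and satisfy
\begin{equation}\label{eq:boundary}
c(0,j)=c(i,0)=0,\qquad c(N,j)=j,\qquad c(i,N)=i.
\end{equation}
Following \cite{HR}, let $T\pi_m$ be obtained from $T$ by replacing $T_m$ with the componentwise smallest $m$-set interlacing both $T_{m-1}$ and $T_{m+1}$. The {\bf weak order} is the transitive closure of the relations $T\pi_m\le T$. On corner sums, $\pi_m$ replaces $c(m,j)$ by
\begin{equation}\label{eq:min}
\min\{c(m-1,j)+1,\ c(m+1,j)\}
\end{equation}
for every $j$. Indeed, \eqref{eq:min} is an upper bound for any row that could be placed there, and it is itself such a row.

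Rule \eqref{eq:min} treats the columns separately, which suggests a more general setting. For $R\subseteq[n]$, let $R\pi_m$ be obtained by replacing $m+1$ with $m$ if $m+1\in R$ and $m\notin R$, and let $R\pi_m=R$ otherwise. These are the usual sorting operators on binary words, and they give a right action of the $0$-Hecke monoid. Their effect on the numbers $|R\cap[i]|$ is exactly \eqref{eq:min}.

\begin{defn}
A {\bf family} on $[n]$ is a finite list $T=(R_1,\dots,R_d)$ of subsets of $[n]$. Set $T\pi_w=(R_1\pi_w,\dots,R_d\pi_w)$, and write $X\le T$ if $X=T\pi_w$ for some $w$. {\bf Row $m$} of $T$ is the vector $(|R_1\cap[m]|,\dots,|R_d\cap[m]|)$. The {\bf descent set} of $T$ is $\Des(T)=\{m: T\pi_m\ne T\}$.
\end{defn}

The operator $\pi_m$ changes only row $m$, and it can only increase the entries there. Hence $\le$ is a partial order.

\begin{rk}\label{rk:columns}
A monotone triangle of size $N$ is determined by the family on $[N]$ whose $j$-th member is $\{i: c(i,j)>c(i-1,j)\}$. By \eqref{eq:min}, the two actions agree. Thus each interval of monotone triangles is an interval of families.
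\end{rk}

\section{Label sets and the descent complex}\label{sec:labels}

Each cover relation $Y\prec Z$ among families has $Y=Z\pi_m$ for exactly one $m$, the index of the row in which they differ. We use $m$ as its label. The next lemma is the counterpart of the property of $SB$-labelings exploited in \cite{HM}.

\begin{lem}\label{lem:labels}
For $X\le T$, the set of labels on any saturated chain from $X$ to $T$ is the set of rows in which $X$ and $T$ differ. For $J\subseteq\Des(T)$ and $X=T\pi_J$, this set is $J$.
\end{lem}

\begin{proof}
A step down with label $m$ increases some entry of row $m$ and changes no other row, and no step ever decreases an entry. This proves the first claim. The element $\pi_J$ is a product of generators indexed by $J$, so it changes no row outside $J$. For $m\in J$ we have $T\pi_J\le T\pi_m\ne T$, so it does change row $m$.
\end{proof}

For permutations, $T\pi_J$ is the meet of the coatoms $T\pi_m$ with $m\in J$. In general it is only one of their common lower bounds, so we record which of these elements lie in a given interval.

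\begin{defn}
For $X\le T$, the {\bf descent complex} and the {\bf fiber} are
\[
\Gamma(X,T)=\{J\subseteq\Des(T): X\le T\pi_J\},\qquad \Fib(X,T)=\{w\in S_n: T\pi_w=X\}.
\]
\end{defn}

\begin{lem}\label{lem:faces}
A subset $J$ of $\Des(T)$ belongs to $\Gamma(X,T)$ if and only if $J\subseteq D(w)$ for some $w\in\Fib(X,T)$. In particular, $\Gamma(X,T)$ is a simplicial complex.
\end{lem}

\begin{proof}
The products $\pi_J\pi_v$ for $v\in S_n$ are exactly the $\pi_w$ with $w_0(J)\le_R w$, that is, with $J\subseteq D(w)$.
\end{proof}

\begin{thm}\label{thm:crosscut}
Let $X<T$, and suppose that $\Gamma(Y,T)$ is contractible whenever $X<Y<T$. If $X=T\pi_J$ for some $J\subseteq\Des(T)$, then $\Delta(X,T)$ is homotopy equivalent to the sphere $S^{|J|-2}$. Otherwise $\Delta(X,T)$ is homotopy equivalent to $\Gamma(X,T)$.
\end{thm}

\begin{proof}
Let $P$ be the poset of nonempty faces $J'$ of $\Gamma(X,T)$ with $T\pi_{J'}\ne X$. The map $J'\mapsto T\pi_{J'}$ sends $P$ to $(X,T)$ and reverses order. For $Y\in(X,T)$, the preimage of $\{Z: Z\ge Y\}$ is the poset of nonempty faces of $\Gamma(Y,T)$, which is contractible. By Theorem~\ref{thm:quillen}, $\Delta(X,T)$ is homotopy equivalent to the order complex of $P$.

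If $X$ is not of the form $T\pi_J$, then $P$ is the face poset of $\Gamma(X,T)$. If $X=T\pi_J$, then Lemma~\ref{lem:labels} shows that the faces of $\Gamma(X,T)$ are the subsets of $J$, and that $J$ is the only one sent to $X$. In that case $P$ is the face poset of the boundary of a simplex.
\end{proof}

\begin{ex}
If $T$ is a permutation, then each $\Gamma(Y,T)$ with $Y<T$ is a nonempty simplex, because $T\pi_J$ is a meet. Here Theorem~\ref{thm:crosscut} gives balls and spheres just as in \cite{HM}.

By contrast, let $T=(\{2,4\},\{1,3\})$ and $X=(\{1,3\},\{1,2\})$. Then
\[
X=T\pi_{\{1,2\}}\pi_3=T\pi_{\{2,3\}}\pi_1,
\]
while $T\pi_{\{1,3\}}=(\{1,3\},\{1,3\})$ is not above $X$. So $\Gamma(X,T)$ is the path with edges $\{1,2\}$ and $\{2,3\}$. The obstruction is that applying $\pi_1$ and $\pi_3$ before $\pi_2$ sorts the first set too far. Our construction will use sets which forbid many choices being made together in the same way.
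\end{ex}

\section{Families are equivalent to monotone triangles}\label{sec:equivalence}

This section proves the converse of Remark~\ref{rk:columns} and then gives a formula for computing with families.

\begin{thm}\label{thm:embed}
Each closed interval $[X,T]$ of families of $d\ge1$ subsets of $[n]$ is isomorphic to a closed interval of monotone triangles of size $N=(2d+1)n$.
\end{thm}

\begin{proof}
Consider all families $Y=(R_1,\dots,R_d)$ whose members have the same cardinalities as those of $T$. For $1\le t\le d$, let $\hat R_t\subseteq[N]$ be the union of $[tn]$, the translate $dn+R_t$, and the last $tn-|R_t|$ elements of $[N]$. These three sets are disjoint, so $|\hat R_t|=2tn$. Put $f_t(i)=|\hat R_t\cap[i]|$ and
\[
c_Y(i,j)=\min\Big\{i,\ j,\ \min_{1\le t\le d}\big(f_t(i)+\max(j-2tn,0)\big)\Big\}.
\]
Each function in this minimum increases by $0$ or $1$ with each index, hence so does $c_Y$. Conditions \eqref{eq:boundary} hold because $f_t(N)=2tn$ and $i-f_t(i)\le N-2tn$. So $c_Y$ gives the corner sums of a monotone triangle $\hat Y$.

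Operation \eqref{eq:min}, applied to functions of $i$, commutes with pointwise minima and with adding constants. It also fixes constant functions and the function $i\mapsto i$. Therefore $\widehat{Y\pi_m}=\hat Y\pi_{dn+m}$ for $m\in[n-1]$.

For $dn\le i\le dn+n$ we have $tn\le f_t(i)\le(t+1)n$. Take $j=2sn$. The terms of the minimum with $t>s$ are at least $tn\ge(s+1)n$, and those with $t<s$ are at least $(2s-t)n\ge(s+1)n$. Also $f_s(i)\le\min\{i,j\}$. Hence $c_Y(i,2sn)=f_s(i)$ for these $i$, so $Y\mapsto\hat Y$ is injective.

Finally, $\hat X$ and $\hat T$ agree in all rows $i$ except possibly those with $dn<i<dn+n$. By Lemma~\ref{lem:labels}, only these labels occur on saturated chains from $\hat X$ to $\hat T$. Thus $Y\mapsto\hat Y$ is an isomorphism from $[X,T]$ to $[\hat X,\hat T]$.
\end{proof}

For $R,A\subseteq[n]$, define
\[
\varphi_R(A)=\max_{0\le a\le n}\big(|A\cap[a]|-|R\cap[a]|\big).
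\]
We call the quantity being maximized the {\bf excess} at $a$. The following is a form of the known min-plus description of the $0$-Hecke product (see \cite{Ti}); we include the short proof.

\begin{lem}\label{lem:formula}
For $w\in S_n$ and $0\le b\le n$, we have $\big|[b]\setminus R\pi_w\big|=\varphi_R(w[b])$.
\end{lem}

\begin{proof}
When $w$ is the identity, the excess is largest at $a=b$, and the formula follows. Now let $w(m)<w(m+1)$. By \eqref{eq:min}, the operator $\pi_m$ changes the function $z(b)=|[b]\setminus R\pi_w|$ only at $m$, where its new value is $\max\{z(m-1),z(m+1)-1\}$. On the other hand, for every $a$,
\[
|(ws_m)[m]\cap[a]|=\max\big\{|w[m-1]\cap[a]|,\ |w[m+1]\cap[a]|-1\big\},
\]
as one sees by comparing $a$ with $w(m)$ and $w(m+1)$. Subtracting $|R\cap[a]|$ and maximizing over $a$ shows that the right side of the formula obeys the same recursion. Induct on length.
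\end{proof}

\begin{cor}\label{cor:targets}
Let $|R|=m$ with $0<m<n$. Then $R\pi_w=[m]$ if and only if $\varphi_R(w[m])=0$. Also $R\pi_w=[m-1]\cup\{m+1\}$ if and only if $\varphi_R$ takes the values $0,1,1$ on $w[m-1],w[m],w[m+1]$, respectively.
\end{cor}

\section{Every suspension occurs as an interval}\label{sec:construction}

\begin{thm}\label{thm:main}
For each finite simplicial complex $K$, some open interval in the weak order on monotone triangles is homotopy equivalent to the suspension of $K$.
\end{thm}

We first describe the construction, then deduce the theorem from three lemmas, and finally prove the lemmas.

Fix $k\ge1$ and two collections $\mathcal A,\mathcal B$ of nonempty subsets of $[k]$. Let $n=3k+8$, and name the elements of $[n]$, in increasing order,
\[
\alpha_1,\alpha_2,\alpha_3,\alpha_4,\quad p_1,q_1,r_1,\quad\dots,\quad p_k,q_k,r_k,\quad\beta_1,\beta_2,\beta_3,\beta_4 .
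\]
Call $\{p_i,q_i,r_i\}$ the $i$-th {\bf window}. The windows together with the singletons $\{\alpha_j\}$ and $\{\beta_j\}$ are the {\bf blocks}. Let $H\cong(S_3)^k$ be the subgroup of $S_n$ preserving each block, which is generated by the $s_{p_i}$ and $s_{q_i}$. Write $x\in H$ as $(x_1,\dots,x_k)$ with $x_i\in S_3$, and put $\lambda_i(x)=x_i(1)$ and $\rho_i(x)=x_i(3)$.

A coset $Hw$ records the block containing each entry of $w$. Its {\bf minimal representative} $h$ lists each window in increasing order, and $xh$ lists the $i$-th window in the relative order $x_i$. We will use the minimal representative
\[
g=p_1\cdots p_k\ \ \beta_1\alpha_1\beta_2\alpha_2\ \ q_1\cdots q_k\ \ \beta_3\alpha_3\beta_4\alpha_4\ \ r_1\cdots r_k .
\]
The only adjacent entries of $g$ in decreasing order are the four pairs $\beta_j\alpha_j$. Let $g_j$ be obtained from $g$ by interchanging $\beta_j$ and $\alpha_j$. Then $g_1,\dots,g_4$ are the elements covered by $g$ in right weak order.

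Set $E_j=\{\alpha_1,\dots,\alpha_j,\beta_1,\dots,\beta_j\}$, with $E_0=\emptyset$. For $S\subseteq[k]$ and $t\in\{1,2,3\}$, define two subsets of the union of the windows.
\begin{itemize}
\item $L(S,t)$ contains just the $t$-th element of the $i$-th window for $i\in S$, and just the first element for $i\notin S$.
\item $M(S,t)$ omits just the $t$-th element of the $i$-th window for $i\in S$, and just the third element for $i\notin S$.
\end{itemize}

\begin{defn}\label{def:TX}
Let $T$ be the family consisting of the following sets $R$, and let $X$ be the family consisting of their indicated {\bf targets}.
\begin{enumerate}[(a)]
\item The sets $[n]\setminus[m]$, for $m\in[n-1]$ different from all $p_i$ and $q_i$. The target is $R\pi_g$.
\item The sets $L([k],2)$ and $M([k],2)\cup E_2$. The target is $[\,|R|\,]$.
\item The sets $L(S,3)\cup E_1$ for $S\in\mathcal B$, and $M(S,1)\cup E_3$ for $S\in\mathcal A$. The target is $[\,|R|-1\,]\cup\{|R|+1\}$.
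\item For each $i\in[k]$, the sets
\begin{align*}
&L(\{i\},t)\cup E_{j-1}\cup\{\alpha_j\}&&\text{for } j\in\{1,2\},\ t\in\{2,3\},\\
&M(\{i\},t)\cup E_{j-1}\cup\{\alpha_j\}&&\text{for } j\in\{3,4\},\ t\in\{1,2\}.
\end{align*}
The target is $[\,|R|\,]$.
\end{enumerate}
\end{defn}

The sets in (a), (b) and (c) will determine $\Fib(X,T)$. The sets in (d) impose no further condition on it. Their purpose is to retain information about $x$ until the last step of $xg$, which is what makes the smaller descent complexes contractible. Note that
\begin{equation}\label{eq:alldescents}
\Des(T)=[n-1],
\end{equation}
since the two sets in (b) are moved by every $\pi_{p_i}$ and by every $\pi_{q_i}$, respectively, while (a) accounts for the other generators.

For $x\in H$, let $A(x)=\{i:\rho_i(x)=1\}$ and $B(x)=\{i:\lambda_i(x)=3\}$. The map $x\mapsto(A(x),B(x))$ is a bijection from $\{231,312,321\}^k$ to the pairs $(A,B)$ with $A\cup B=[k]$. Call $x$ {\bf admissible} if $x\in\{231,312,321\}^k$, no member of $\mathcal A$ is contained in $A(x)$, and no member of $\mathcal B$ is contained in $B(x)$.

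\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k\ge2$ so that $K$ may be regarded as a collection of subsets of $V=\{2,\dots,k\}$ with $V\notin K$; some elements of $V$ may fail to be vertices. Take
\[
\mathcal A=\{\{1\}\cup U: U\subseteq V\text{ is a minimal nonface of }K\},\qquad
\mathcal B=\{\{1,i\}: i\in V\}.
\]
There are two kinds of admissible pairs $(A,B)$. If $1\in B$, then $B=\{1\}$, so $A\supseteq V$, and then $A=V$ because $V\notin K$. If $1\notin B$, then $1\in A$, and the conditions say that $A\setminus\{1\}\in K$ and $V\setminus A\subseteq B\subseteq V$.

Lemma~\ref{lem:fiber} shows that $\Fib(X,T)$ consists of the $xg$ with $x$ admissible, so in particular $X<T$. By Lemma~\ref{lem:faces} and \eqref{eq:alldescents}, the complex $\Gamma(X,T)$ is generated by the sets $D(xg)$, which are listed in Lemma~\ref{lem:descents}. Any of these sets containing $\alpha_4$ also contains $q_1$, and any containing $r_k$ also contains $p_k$. We may therefore delete the vertices $\alpha_4$ and $r_k$ without changing the homotopy type. What remains is generated by the sets $\{p_i:i\in A\}\cup\{q_i:i\in B\}$ for $(A,B)$ admissible. It is the union of two subcomplexes:
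\begin{enumerate}
\item the simplex on $\{q_1\}\cup\{p_i:i\in V\}$;
\item the join of the simplex on $\{p_1\}\cup\{q_i:i\in V\}$ with a copy of $K$ on the vertices $p_i$, $i\in V$.
\end{enumerate}
Both are cones, and their intersection is the copy of $K$. Thus $\Gamma(X,T)$ is homotopy equivalent to the suspension of $K$.

No $w_0(J)$ lies in $\Fib(X,T)$. Indeed, $(\alpha_1,\beta_1)$ is an inversion of each $xg$ and $(\alpha_1,\alpha_2)$ is not, whereas in $w_0(J)$ the first inversion would force the second. Lemma~\ref{lem:cone} shows that $\Gamma(Y,T)$ is contractible for $X<Y<T$. So Theorem~\ref{thm:crosscut} gives $\Delta(X,T)\simeq\Gamma(X,T)$, and Theorem~\ref{thm:embed} transfers this interval to monotone triangles.
\end{proof}

The three lemmas hold for arbitrary $\mathcal A$ and $\mathcal B$.

\begin{lem}\label{lem:fiber}
The family $T$ has the following properties.
\begin{enumerate}[(i)]
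\item $T\pi_w$ determines the coset $Hw$.
\item For $x\in H$, the family $T\pi_{xg_j}$ determines all $\lambda_i(x)$ if $j\in\{1,2\}$, and it determines all $\rho_i(x)$ if $j\in\{3,4\}$.
\item $T\pi_w=X$ if and only if $w=xg$ for an admissible $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $R=[n]\setminus[m]$ we have $\varphi_R(A)=|A\cap[m]|$. By Lemma~\ref{lem:formula}, knowing the images under $\pi_w$ of the sets in (a) is the same as knowing $|w[b]\cap[m]|$ for all $b$ and all $m$ at the end of a block. This in turn is the same as knowing $Hw$. That proves (i), and it shows that the sets in (a) all reach their targets exactly when $w=xg$ for some $x\in H$.

Let $L_x=\{x(p_i):i\in[k]\}$ and $M_x=\{x(p_i),x(q_i):i\in[k]\}$, and let $E$ be any set of $\alpha$'s and $\beta$'s. Consider the excess of $L_x\cup E$ over $L(S,t)\cup E$, or of $M_x\cup E$ over $M(S,t)\cup E$. In either case the two sets have equally many elements in each block. So the excess is $0$ at the end of each block, and it is at most $1$ inside each window. Looking at one window at a time gives
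\begin{equation}\label{eq:test}
\begin{aligned}
\varphi_{L(S,t)\cup E}(L_x\cup E)=1&\iff\lambda_i(x)<t\text{ for some }i\in S,\\
\varphi_{M(S,t)\cup E}(M_x\cup E)=1&\iff\rho_i(x)>t\text{ for some }i\in S,
\end{aligned}
\end{equation}
with value $0$ otherwise. Now take $w=xg$ and a set $R$ of size $m$ from (b), (c) or (d). We apply Corollary~\ref{cor:targets}.

In (b), the set $w[m]$ is $L_x$ or $M_x\cup E_2$, respectively. By \eqref{eq:test}, both targets are reached exactly when $\lambda_i(x)\ge2$ and $\rho_i(x)\le2$ for all $i$. This says that $x\in\{231,312,321\}^k$.

In (c), the set $w[m]$ is $L_x\cup E_1$ or $M_x\cup E_3$, respectively. The set $w[m-1]$ is obtained from it by removing one of the $\alpha$'s. This lowers the excess by $1$ throughout the windows and raises it nowhere, so $\varphi_R(w[m-1])=0$. The set $w[m+1]$ is obtained by adding one of the $\beta$'s. This raises the excess from $0$ to $1$ from that element onward and changes nothing else, so $\varphi_R(w[m+1])=1$. The target is therefore reached exactly when $\varphi_R(w[m])=1$. By \eqref{eq:test}, this means $S\not\subseteq B(x)$ for $S\in\mathcal B$, and $S\not\subseteq A(x)$ for $S\in\mathcal A$.

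In (d), the set $(xg_j)[m]$ is $L_x\cup E_{j-1}\cup\{\alpha_j\}$ for $j\le2$ and is $M_x\cup E_{j-1}\cup\{\alpha_j\}$ for $j\ge3$. By \eqref{eq:test} and Lemma~\ref{lem:formula}, the set $R\pi_{xg_j}$ reveals whether $\lambda_i(x)<t$, respectively whether $\rho_i(x)>t$. Letting $i$ and $t$ vary proves (ii). The set $w[m]$ is obtained from $(xg_j)[m]$ by replacing $\alpha_j$ with $\beta_j$, which lowers the excess by $1$ throughout the windows and raises it nowhere. So $\varphi_R(w[m])=0$, and the target is reached for every $x$. This completes the proof of (iii).
\end{proof}

\begin{lem}\label{lem:descents}
For $x\in\{231,312,321\}^k$, the set $D(xg)$ consists of the $p_i$ with $i\in A(x)$, the $q_i$ with $i\in B(x)$, the element $\alpha_4$ if $x_1=312$, and the element $r_k$ if $x_k=231$.
\end{lem}

\begin{proof}
The claims about $p_i$ and $q_i$ are read off from $x_i$. The $\alpha$'s occur in $xg$ in increasing order, as do the $\beta$'s. Among the three entries from the $i$-th window, $r_i$ comes first or second and $p_i$ comes second or third. In $xg$, all first entries precede all second entries, which precede all third entries, and the second entries occur in the order of their windows. Hence $r_i$ precedes $p_{i+1}$, so $r_i\notin D(xg)$ for $i<k$.

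The entry $\alpha_4$ lies between the second and the third entries. So $p_1$ precedes $\alpha_4$ exactly when $p_1$ comes second in its window, that is, when $x_1=312$. The entry $\beta_1$ lies between the first and the second entries. So it precedes $r_k$ exactly when $r_k$ comes second in its window, that is, when $x_k=231$.
\end{proof}

\begin{lem}\label{lem:cone}
If $X<Y<T$, then $\Gamma(Y,T)$ is a cone.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:faces} and \eqref{eq:alldescents}, it suffices to find a left descent common to all elements of $\Fib(Y,T)$. By Lemma~\ref{lem:fiber}(i), we may write $\Fib(Y,T)=\{xh:x\in F\}$, where $h$ is a minimal representative and $\emptyset\ne F\subseteq H$. Since $X<Y$, Lemma~\ref{lem:fiber}(iii) shows that
\begin{equation}\label{eq:extend}
\text{each $w\in\Fib(Y,T)$ satisfies $w<_R x'g$ for some admissible $x'$.}
\end{equation}

First we show that $h\le_R g_j$ for some $j$. A cover relation in right weak order interchanges two adjacent entries. If these belong to the same window, then the minimal representative does not change. Otherwise the minimal representative also goes up by a cover relation. So \eqref{eq:extend} gives $h\le_R g$. If we had $h=g$, then the first step from $w$ towards $x'g$ would interchange two entries from the same window, but no two such entries are adjacent in an element of $Hg$. Thus $h<_R g$, and so $h\le_R g_j$ for some $j$.

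Go up from $h$ to $g_j$ by cover relations $h<_R hs_{m_1}<_R\dots<_R hs_{m_1}\cdots s_{m_l}=g_j$. Since $g_j$ has no inversion inside a window, each step interchanges entries from different blocks. The same steps therefore lead up from $xh$ to $xg_j$ for every $x\in H$. Hence $T\pi_{xg_j}=Y\pi_{m_1}\cdots\pi_{m_l}$ for all $x\in F$. By Lemma~\ref{lem:fiber}(ii), either every $\lambda_i$ is constant on $F$ or every $\rho_i$ is constant on $F$. Consequently, for each $i$, the permutations $x_i$ with $x\in F$ all lie in a single one of the six chains
\begin{gather*}
123<132,\qquad 213<231,\qquad 312<321,\\
123<213,\qquad 132<312,\qquad 231<321 .
\end{gather*}
In each chain, the left descents of the smaller permutation are also left descents of the larger one.

Next we show that $F$ has a least element. Given $x,y\in F$, let $z_i$ be the smaller of $x_i$ and $y_i$ for each $i$. Fix $a$ and $b$. The set $[a]$ is a union of blocks together with part of at most one window, so $|(xh)[b]\cap[a]|$ depends on $x$ through at most one coordinate $x_i$. Moving up in one of the six chains interchanges two values so as to put the larger one further left, which cannot increase this number. Therefore
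\[
|(zh)[b]\cap[a]|=\max\big\{|(xh)[b]\cap[a]|,\ |(yh)[b]\cap[a]|\big\}.
\]
It follows that $\varphi_R((zh)[b])$ is the maximum of $\varphi_R((xh)[b])$ and $\varphi_R((yh)[b])$. These two numbers are equal for each $R$ in $T$, so Lemma~\ref{lem:formula} gives $T\pi_{zh}=Y$. Thus $F$ is closed under coordinatewise minima. From now on, let $z$ be its least element.

If $z$ is not the identity, then any left descent of $z$ is a left descent of every $x\in F$. It is then a left descent of every $xh$, and we are done.

Suppose finally that $z$ is the identity, so that $Y=T\pi_h$. By \eqref{eq:extend}, all inversions of $h$ are inversions of $x'g$ for some admissible $x'$. As $h$ has no inversion inside a window, Lemma~\ref{lem:descents} gives $D(h)\subseteq\{\alpha_4,r_k\}$. So $h$ lists the $\alpha$'s in increasing order, and likewise the $\beta$'s, and likewise the $3k$ elements of the windows.

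In $x'g$, the entries $p_1$ and $q_1$ do not both precede $\alpha_4$: if $p_1$ does, then $x'_1=312$ and $q_1$ comes third in its window. Similarly $\beta_1$ does not precede both $q_k$ and $r_k$: if it precedes $r_k$, then $x'_k=231$ and $q_k$ comes first in its window. Hence in $h$ the entry $\alpha_4$ precedes $q_1$, and $q_k$ precedes $\beta_1$. This means that $h[m]=[m]$ whenever $p_1\le m\le q_k$. By Lemma~\ref{lem:formula}, $Y$ agrees with $T$ in all rows $p_i$ and $q_i$.

If some $x\in F$ were not the identity, then $xh$ would have a left descent $m$ among the $p_i$ and $q_i$. This would give $Y\le T\pi_m\ne T$, so $Y$ and $T$ would differ in row $m$, a contradiction. Thus $\Fib(Y,T)=\{h\}$. Since $Y\ne T$, the permutation $h$ has a left descent, and the proof is complete.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with the consequences for Conjecture~\ref{conj:HR}.

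\begin{cor}\label{cor:mobius}
Every integer is a value of the M\"obius function of the weak order on monotone triangles of some size. For each $i\ge2$, every finitely generated abelian group is the $i$-th integral homology group of some open interval. In particular, Conjecture~\ref{conj:HR} is false.
\end{cor}

\begin{proof}
The interval given by Theorem~\ref{thm:main} has $\mu=-\tilde\chi(K)$, and its $i$-th reduced homology group is $\tilde H_{i-1}(K)$. Taking $K$ to be $t+1$ points gives $\mu=-t$, while a wedge of $t$ circles gives $\mu=t$. For $i\ge2$, each finitely generated abelian group is $\tilde H_{i-1}$ of some finite complex.
\end{proof}

\begin{ex}
Let $K$ consist of three points. We may take $k=4$ and $n=20$, with
\[
\mathcal A=\{\{1,2,3\},\{1,2,4\},\{1,3,4\}\},\qquad \mathcal B=\{\{1,2\},\{1,3\},\{1,4\}\}.
\]
Definition~\ref{def:TX} lists $11+2+6+32=51$ sets. We obtain an interval of monotone triangles of size $2060$ which is homotopy equivalent to a wedge of two circles and has $\mu=-2$. No attempt has been made to minimize this size.
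\end{ex}

The M\"obius function also grows quickly with the size of the triangles.

\begin{cor}
There is a constant $\epsilon>0$ such that, for infinitely many $N$, some interval of monotone triangles of size $N$ has $|\mu|\ge2^{\epsilon\sqrt N}$.
\end{cor}

\begin{proof}
Let $K$ be the join of $t$ complexes, each consisting of three points. Then $|\tilde\chi(K)|=2^t$, and $K$ has $3t$ vertices and $3t$ minimal nonfaces. So $T$ consists of $O(t)$ subsets of a set of size $O(t)$, and Theorem~\ref{thm:embed} gives $N=O(t^2)$.
\end{proof}

Two permutations can be compared in weak order by inspecting their inversions. Our last result shows that, unless $\mathrm P=\mathrm{NP}$, no test computable in polynomial time does the same for monotone triangles.

\begin{thm}
Given monotone triangles $X$ and $T$ of the same size, it is NP-complete to decide whether $X\le T$ in weak order.
\end{thm}

\begin{proof}
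A permutation $w$ with $T\pi_w=X$ is a certificate, so the problem is in NP. Satisfiability remains NP-complete for formulas in conjunctive normal form in which each clause has only negated variables or only unnegated variables \cite{Go}. Given such a formula in variables $\xi_1,\dots,\xi_k$, let $\mathcal A$ and $\mathcal B$ be the index sets of its negated and unnegated clauses, respectively. Form the families $T$ and $X$ of Definition~\ref{def:TX}.

By Lemma~\ref{lem:fiber}(iii), $X\le T$ if and only if there is an admissible pair $(A,B)$. Shrinking $B$ to $[k]\setminus A$ preserves admissibility. The pair $(A,[k]\setminus A)$ is admissible exactly when the formula is satisfied by making $\xi_i$ true for $i\in A$ and false otherwise.

Each target has the same cardinality as its set, so the triangles $\hat X$ and $\hat T$ from the proof of Theorem~\ref{thm:embed} are defined whether or not $X\le T$. That proof shows that $\hat X\le\hat T$ if and only if $X\le T$, and both triangles can be computed in polynomial time.
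\end{proof}

\begin{rk}
Our construction produces only suspensions. We do not know whether every finite simplicial complex is itself homotopy equivalent to an open interval of monotone triangles, nor do we know the smallest size for which Conjecture~\ref{conj:HR} fails.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Bj84} A. Bj\"orner, Orderings of Coxeter groups, in \emph{Combinatorics and Algebra (Boulder, 1983)}, Contemp. Math. 34, Amer. Math. Soc., 1984, 175--195.

\bibitem{Bj95} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{EKW} L. Escobar, P. Klein and A. Weigandt, Algebra and geometry of ASM weak order, preprint, 2025.

\bibitem{Go} E. M. Gold, Complexity of automaton identification from given data, \emph{Information and Control} 37 (1978), 302--320.

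\bibitem{HR} Z. Hamaker and V. Reiner, Weak order and descents for monotone triangles, \emph{European J. Combin.} 86 (2020), 103083.

\bibitem{He} P. Hersh, Posets arising as 1-skeleta of simple polytopes, the nonrevisiting path conjecture, and poset topology, arXiv:1802.04342.

\bibitem{HM} P. Hersh and K. M\'esz\'aros, $SB$-labelings and posets with each interval homotopy equivalent to a sphere or a ball, arXiv:1407.5311.

\bibitem{La} S. Lacina, Poset topology of $s$-weak order via SB-labelings, arXiv:2009.02389.

\bibitem{McC} T. McConville, Crosscut-simplicial lattices, arXiv:1409.6269.

\bibitem{Po} D. Poliakova, Homotopy types of intervals in corank-three higher Bruhat orders, arXiv:2607.21420.

\bibitem{Ti} A. Tiskin, Fast distance multiplication of unit-Monge matrices, \emph{Algorithmica} 71 (2015), 859--888.

\end{thebibliography}

\end{document}
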